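\documentclass[leqno, 11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ht}{\operatorname{height}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pr}{\operatorname{pr}}
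\newcommand{\lin}{\beta^{\mathrm{lin}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title{Herzog's Conjecture on linear strands and order ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a graded $k$-th syzygy over a polynomial ring whose linear strand has length $p$. Herzog conjectured that the $i$-th module of this strand has rank at least $\binom{p+k}{i+k}$. We show that the conjecture is false, over every field, for all $k,p\ge 2$, and we determine the true order of growth in $k$. By means of order ideals we prove that the rank is always at least $\binom{p}{i}+k\binom{p}{i+1}$. Over an algebraically closed field we then construct, from cyclic covers of products of elliptic curves, $k$-th syzygies with linear resolutions of length $p$ whose Betti numbers are bounded by a linear function of $k$. Thus for fixed $i<p$ the optimal bound has order $k$, whereas the conjectured bound has order $k^{p-i}$.
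\end{abstract}

\maketitle

\section{Introduction}

In this paper we apply order ideals to the linear strand of a minimal free resolution. Let $S=K[x_1,\ldots,x_n]$ be a standard graded polynomial ring over a field, and let $M\neq 0$ be a finitely generated graded $S$-module of initial degree $d$. Put
\[
\lin_i(M)=\dim_K\Tor_i^S(M,K)_{i+d}.
\]
These are the ranks of the free modules in the \emph{linear strand} of $M$. The \emph{length} of the strand is the largest $p$ with $\lin_p(M)\ne0$. We begin with the conjecture that we shall settle and the theorem on which our lower bound rests.

\begin{named}{Linear Strand Conjecture}
(J. Herzog \cite{He}; see \cite{Ro}) If $M$ is a $k$-th syzygy whose linear strand has length $p$, then
\begin{equation}\label{conj}
\lin_i(M)\ge\binom{p+k}{i+k}\qquad\text{for }0\le i\le p.
\end{equation}
\end{named}

\begin{named}{Order Ideal Theorem}
(Evans and Griffith \cite{EG2}; see \cite[Section 9.5]{BrH}) Let $R$ be a regular local ring containing a field, let $Q$ be a finitely generated $R$-module and let $k>0$. If $u$ is a minimal generator of $\Syz^k(Q)$, then the order ideal $\{f(u)\mid f\in\Hom_R(\Syz^k(Q),R)\}$ has height at least $k$. (The unit ideal has infinite height.)
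\end{named}

The numbers in \eqref{conj} are the Betti numbers of $\Syz^k(K)$ in $p+k$ variables. So the conjecture predicts that a linear strand is never smaller than the corresponding part of a Koszul complex.

Order ideals are also central to the work of Dutta \cite{D1,D2}. He maps a Koszul complex to a minimal free resolution and asks which Koszul generators remain non-zero modulo the maximal ideal. By \cite[Theorem 2.1]{D2}, the order ideal property of a regular local ring is equivalent to the vanishing of such maps just above the height of an ideal. Our lower bound is a non-vanishing statement for similar Koszul maps. An element at the end of the linear strand defines a map from a truncated Koszul complex to the resolution, and order ideals force certain Koszul generators to stay independent. This gives our first theorem.

\begin{customthm}{2.1}
Let $M$ be a $k$-th syzygy with $\lin_p(M)\neq0$. Then
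\[
\lin_i(M)\ge\binom{p}{i}+k\binom{p}{i+1}\qquad\text{for }0\le i\le p.
\]
In particular $\lin_0(M)\ge pk+1$.
\end{customthm}

The right hand side consists of the first two terms of the expansion $\binom{p+k}{i+k}=\sum_{s}\binom{k}{s}\binom{p}{i+s}$. It agrees with \eqref{conj} when $k\le1$ or $i\ge p-1$. It is natural to ask how many of the remaining terms can be recovered. Our main theorem shows that no bound of higher degree in $k$ is valid, even for modules with a linear resolution.

\begin{customthm}{2.3}
Let $K$ be algebraically closed, let $k,p\ge1$ and let $n=p+k$. Let $N>(p+1)!\,(n-1)$ be an integer which is invertible in $K$. Then there is a $k$-th syzygy $M$ over $K[x_1,\ldots,x_n]$ which has a linear resolution of length $p$ with Betti numbers
\[
\beta_i(M)=N\binom{p}{i}(p-i+1)^p,\qquad 0\le i\le p.
\]
\end{customthm}

The two theorems together yield the following corollary: \textit{for fixed $0\le i<p$, the least possible value of $\lin_i$ grows linearly in $k$. In particular, the $i$-th inequality in \eqref{conj} holds for all $k$ if and only if $i\ge p-1$.}

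The modules of Theorem 2.3 violate \eqref{conj} only when $k$ is large compared with $p$. In Section 3 we deal with small values of $k$ by elementary constructions.

\begin{customthm}{3.1}
Let $K$ be any field and let $k,p\ge0$. The following statements are equivalent:
\begin{enumerate}
\item[(1)] The inequalities \eqref{conj} hold for every $k$-th syzygy, over a polynomial ring over $K$, whose linear strand has length $p$.
\item[(2)] $k\le1$ or $p\le1$.
\end{enumerate}
\end{customthm}

We also show there that \textit{over an infinite field Theorem 2.1 is sharp for $p=2$ and every $k$}, and that \textit{in characteristic zero all the inequalities \eqref{conj} with $i\le p-2$ can fail at once already for $k=p$.}

\medskip

We now review the earlier work. The case $k=1$, $i=0$ of the conjecture is essentially Green's vanishing theorem for Koszul cohomology \cite{Gr}; see also Eisenbud and Koh \cite{EK}. Herzog \cite{He} proved the case $k=0$, and Reiner and Welker \cite{RW} treated monomial ideals. The strongest results known to us are due to R\"omer \cite{Ro}. He proved the conjecture for $k=1$, the inequality $\lin_{p-1}(M)\ge p+k$ for all $k$, and the whole conjecture for $\mathbb{Z}^n$-graded modules. Theorem 2.1 contains the cases $k\le 1$ and $i=p-1$. Claim 1 in its proof is the induction by which Evans and Griffith pass from order ideals to their syzygy theorem \cite{EG1,EG3}, applied to a submodule. Since our rings contain a field, we do not need the mixed characteristic case of the order ideal theorem, which follows from \cite{D2} and Andr\'e's theorem \cite{An}.

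Several ingredients of our examples have been used elsewhere. Pushing forward a twisted Koszul complex is the method of Kempf, Lascoux and Weyman \cite{We}, which Eisenbud and Schreyer \cite{ES} used to build pure resolutions. The divisibility of degrees of curves on suitable abelian varieties with a polarization of type $(1,\ldots,1,N)$ is familiar from the Trento examples \cite{Tr} and from \cite{DHS}; we prove the form that we need. The new step is Proposition 2.2, which turns this divisibility into a large linear space of regular sections. The modules in 3.1 are classical. They arise from Bruns's method of factoring out free submodules \cite{Br}, and they include the null correlation bundle on $\mathbb P^3$ and Tango's bundles \cite{Ta}. We have not seen their bearing on the conjecture pointed out. The use of a Lefschetz element in 3.2 follows Iyengar and Walker \cite{IW}.

\medskip
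\textbf{Notation.} All $S$-modules are finitely generated and graded. We write $V=S_1$, $V^*=\Hom_K(V,K)$ and $\m=(x_1,\ldots,x_n)$. An element $a\in V^*$ is also regarded as a point of affine space, with maximal ideal $\m_a$, and we put $M(a)=M/\m_aM$.

We call $M$ a \emph{$k$-th syzygy} if there is a graded exact sequence $0\to M\to F_{k-1}\to\cdots\to F_0$ with each $F_j$ finitely generated and free. By \cite[Theorem 3.8]{EG3} this is equivalent to
\begin{equation}\label{serre}
\depth M_P\ge\min\{k,\Ht P\}\qquad\text{for every prime $P$ of $S$}.
\end{equation}
Such a module is the direct sum of a free module and the $k$-th syzygy $\Syz^k(Q)$ in the minimal free resolution of some module $Q$. If the linear strand of $M$ has positive length, then deleting the free summand does not change the initial degree or $\lin_i$ for $i>0$, and it does not increase $\lin_0$. Our counterexamples therefore remain counterexamples if only syzygies in minimal resolutions are allowed.

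\section*{Section 2}

\subsection*{}
\textbf{2.1} We shift degrees so that $M$ has initial degree $0$. Computing Tor from the Koszul complex we get
\[
T_i:=\Tor^S_i(M,K)_i=\ker\Big(\textstyle\bigwedge^iV\otimes M_0\to\bigwedge^{i-1}V\otimes M_1\Big).
\]
Contraction with an element of $V^*$ anticommutes with the Koszul differential, so it maps $T_i$ to $T_{i-1}$. Hence $\bigoplus_i T_i$ is a module over $\bigwedge V^*$, and each $e\in T_p$ defines maps
\[
\theta_j:\textstyle\bigwedge^jV^*\to T_{p-j},\qquad \theta_j(w)=we\qquad(0\le j\le p).
\]
These are the reductions modulo $\m$ of the map from the truncated dual Koszul complex to the linear strand which sends $1$ to $e$; compare \cite[Chapter 7]{Ei}. We shall estimate their ranks.

\begin{theorem*}
Let $M$ be a $k$-th syzygy with $\lin_p(M)\neq0$. Then
\[
\lin_i(M)\ge\binom{p}{i}+k\binom{p}{i+1}\qquad\text{for }0\le i\le p.
\]
\end{theorem*}

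\begin{proof}
We may assume that $K$ is algebraically closed and that $p\ge1$.

\begin{named}{Claim 1}
If $M$ is a $k$-th syzygy which vanishes in negative degrees and $U\subset M_0$ is a $K$-subspace, then $\rank SU\ge\min\{k,\dim_KU\}$.
\end{named}

\textit{Proof of Claim 1.} We use induction on $k$. There is nothing to prove if $k=0$ or $U=0$. Otherwise choose $0\ne u\in U$. Then $u$ is a minimal generator of $M$, and $Su\cong S$ because $M$ is torsion free.

Write $M=\Syz^k(Q)\oplus F$ with $F$ free. One of the two components of $u$ is a minimal generator of its summand. By the order ideal theorem over $S_\m$, the homogeneous ideal $I=\{f(u)\mid f\in\Hom_S(M,S)\}$ has height at least $k$.

Put $M'=M/Su$ and let $P$ be a prime. If $\Ht P<k$, then $I\not\subset P$. So $M'_P$ is a direct summand of $M_P$, and $\depth M'_P\ge\Ht P$. If $\Ht P\ge k$, then the sequence $0\to S_P\to M_P\to M'_P\to0$ gives $\depth M'_P\ge k-1$. By \eqref{serre}, $M'$ is a $(k-1)$-th syzygy. The image $U'$ of $U$ in $M'_0$ has dimension $\dim_KU-1$, and $\rank SU=1+\rank SU'$. The claim follows by induction.

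\medskip
Now fix $0\ne e\in T_p$. Given $a_1,\ldots,a_p\in V^*$ and $J\subset\{1,\ldots,p\}$, let $a_J$ denote the product of the $a_r$, $r\in J$, in increasing order. Put
\[
e_l=a_1\cdots a_{l-1}a_{l+1}\cdots a_p\,e\in T_1 .
\]

\begin{named}{Claim 2}
There exist $a_1,\ldots,a_p,b_1,\ldots,b_k\in V^*$ such that
\begin{enumerate}
\item[(i)] $a_1\cdots a_p\,e\ne0$;
\item[(ii)] for each $l$, the elements $b_1e_l,\ldots,b_ke_l$ of $M_0$ have linearly independent images in $M(a_l)$.
\end{enumerate}
\end{named}

\textit{Proof of Claim 2.} It suffices to show that each of these $p+1$ conditions holds on a non-empty open subset of $(V^*)^{p+k}$. For (i) this is clear, since $e$ is a non-zero alternating $p$-form on $V^*$ with values in $M_0$.

Fix $l$. On the dense open set where $a_l$ lies in the free locus of $M$, condition (ii) asks that $k$ sections of a vector bundle be independent. So it is open there, and we need only find one point of that set where it holds.

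Choose the $a_r$, $r\ne l$, so that $e_l\ne0$. Write $e_l=\sum_{\nu=1}^{h}y_\nu\otimes u_\nu$, where the $y_\nu\in V$ are linearly independent and the $u_\nu\in M_0$ are linearly independent. Then $U=V^*e_l$ has basis $u_1,\ldots,u_h$. Since $\sum y_\nu u_\nu=0$ in $M$, we have $\rank SU<h$. Claim 1 now forces $\rank SU\ge k$. Hence we can choose $b_1,\ldots,b_k$ so that $b_1e_l,\ldots,b_ke_l$ are linearly independent over $S$. The quotient of $M$ by the free submodule which they generate is locally free on a dense open set. Any $a_l$ in this set has the required property. This proves the claim.

\medskip
Choose elements as in Claim 2. If $a\in V^*$ and $e'=\sum x_\nu\otimes v_\nu\in T_1$, then
\[
ae'=\sum a(x_\nu)v_\nu\equiv\sum x_\nu v_\nu=0\pmod{\m_aM}.
\]
So $aT_1$ maps to zero in $M(a)$, and (ii) implies that
\begin{equation}\label{indep}
b_1e_l,\ldots,b_ke_l\ \text{ are linearly independent in }\ T_0/a_lT_1 .
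\end{equation}

Let $j=p-i$. Suppose that we have a relation in $T_i$ of the form
\begin{equation}\label{rel}
\sum_{|I|=j}\lambda_I\,a_Ie+\sum_{|J|=j-1}\ \sum_{s=1}^k\mu_{J,s}\,a_Jb_se=0,\qquad \lambda_I,\mu_{J,s}\in K.
\end{equation}
Fix $J_0$ with $|J_0|=j-1$. Choose $l\notin J_0$, and let $J'$ be the complement of $J_0\cup\{l\}$ in $\{1,\ldots,p\}$. Multiply \eqref{rel} by $a_{J'}$. A term whose index set meets $J'$ becomes zero. A term whose index set contains $l$ lands in $a_lT_1$. The only other terms are those with $J=J_0$. Therefore $\sum_s\mu_{J_0,s}b_se_l\in a_lT_1$, and \eqref{indep} gives $\mu_{J_0,s}=0$ for all $s$.

Thus all the $\mu_{J,s}$ vanish. Multiplying \eqref{rel} by $a_{I'}$, where $I'$ is the complement of $I$, we get $\lambda_I=0$ from (i). Consequently
\[
\lin_i(M)\ge\rank\theta_j\ge\binom pj+k\binom p{j-1}=\binom pi+k\binom p{i+1}.\qedhere
\]
\end{proof}

\subsection*{}
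\textbf{2.2} For the opposite estimate we need a vector bundle whose exterior powers have few sections, and which nevertheless has a large space of sections all of whose non-zero members are regular. The next proposition provides one.

\begin{proposition*}
Let $K$ be algebraically closed, let $p,n\ge1$, and let $N>(p+1)!\,(n-1)$ be an integer which is invertible in $K$. Then there exist a smooth projective scheme $Y$ of pure dimension $p$, a line bundle $\cL$ and a vector bundle $\cE$ of rank $p$ on $Y$, and sections $s_1,\ldots,s_n\in H^0(Y,\cE)$ with the following properties.
\begin{enumerate}
\item[(a)] For $0\le j\le p$ the bundle $\cL\otimes\bigwedge^j\cE$ has no higher cohomology, and
\[
\dim_K H^0\big(Y,\cL\otimes\textstyle\bigwedge^j\cE\big)=\displaystyle N\binom pj(j+1)^p.
\]
\item[(b)] For every non-zero $(c_1,\ldots,c_n)\in K^n$, the zero locus of $\sum c_\nu s_\nu$ is finite.
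\end{enumerate}
\end{proposition*}

\begin{proof}
Choose pairwise non-isogenous elliptic curves $C_1,\ldots,C_p$ over $K$. This is possible because the endomorphism algebra is an isogeny invariant, and infinitely many imaginary quadratic fields occur as endomorphism algebras: all of them in characteristic zero, and otherwise those in which the characteristic splits \cite{De}. Put $A=C_1\times\cdots\times C_p$.

On each $C_l$ choose $p$ distinct points $P_{1l},\ldots,P_{pl}$ and a point $\tau_l$ of exact order $N$. Let $\alpha_l\in\Pic^0(C_l)$ be the line bundle which corresponds to $\tau_l$. Define line bundles on $A$ by
\[
\alpha=\bigotimes_{l=1}^p\pr_l^*\alpha_l,\qquad L_i=\bigotimes_{l=1}^p\pr_l^*\cO_{C_l}(P_{il})\quad(1\le i\le p).
\]
The $L_i$ all have the same numerical class $H$. It is ample, and $(H^p)=p!$.

For every integer $\nu$ the bundle $L_i\otimes\alpha^\nu$ has a section $\sigma_{i,\nu}$ whose zero locus is
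\[
\bigcup_{l=1}^p\{z\in A\mid z_l=P_{il}+\nu\tau_l\},
\]
where $+$ is the group law. At a common zero of $\sigma_{1,\nu},\ldots,\sigma_{p,\nu}$, each index $i$ prescribes one coordinate $z_l$. Different indices must prescribe different coordinates, because $P_{1l},\ldots,P_{pl}$ are distinct. Hence
\begin{equation}\label{finite}
\sigma_{1,\nu},\ldots,\sigma_{p,\nu}\ \text{ have only finitely many common zeros.}
\end{equation}

Let $\pi:X\to A$ be the $\mathbb P^1$-bundle obtained by adding a section $X_\infty$ at infinity to the total space of $\alpha^{-1}$. Let $X_0$ be the zero section. The tautological section $t$ of $\pi^*\alpha^{-1}$ is a rational section on $X$ with divisor $X_0-X_\infty$. We fix an isomorphism $\alpha^N\cong\cO_A$. Then $t^{-N}$ is a regular function on $X\setminus X_0$, and we define
\[
Y=\{t^{-N}=1\}\subset X\setminus(X_0\cup X_\infty).
\]
The map $\pi:Y\to A$ is finite and \'etale of degree $N$, with $\pi_*\cO_Y=\bigoplus_{\nu=0}^{N-1}\alpha^\nu$. So $Y$ is smooth, projective and of pure dimension $p$. On $Y$ we put
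\[
\cL=\pi^*L_1,\qquad\cE=\bigoplus_{i=1}^p\pi^*L_i,\qquad s_\nu=(\sigma_{1,\nu}t^\nu,\ldots,\sigma_{p,\nu}t^\nu)\quad(1\le\nu\le n).
\]

The bundle $\pi_*(\cL\otimes\bigwedge^j\cE)$ is a direct sum of $N\binom pj$ line bundles on $A$. Each of them is an external product of line bundles of degree $j+1$ on the curves $C_l$. So (a) follows from the K\"unneth formula.

We turn to (b). We write $H$ also for the pullback of $H$ to $X$. Its restriction to $Y$ is ample.

\begin{named}{Claim 1}
If $Z\subset Y$ is an irreducible closed subvariety of dimension $r\ge1$, then $(H^r\cdot Z)\ge N$.
\end{named}

\textit{Proof of Claim 1.} The number $(H^r\cdot Z)$ is positive, and it is the $H$-degree of the integral $1$-cycle class $c_1(\cL)^{r-1}\cap[Z]$ on $Y$. So it is enough to show that $N$ divides $(H\cdot\Gamma)$ for every irreducible curve $\Gamma\subset Y$.

Let $\widetilde\Gamma$ be the normalization of $\Gamma$. Let $\varphi_l:\widetilde\Gamma\to C_l$ be the induced maps and let $d_l\ge0$ be their degrees. Then $(H\cdot\Gamma)=\sum_l d_l$. Since $t$ trivializes $\pi^*\alpha^{-1}$ on $Y$, we have
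\begin{equation}\label{triv}
\bigotimes_{l=1}^p\varphi_l^*\alpha_l\cong\cO_{\widetilde\Gamma}.
\end{equation}
Suppose $d_i>0$, and apply the norm map $\varphi_{i*}:\Pic^0(\widetilde\Gamma)\to\Pic^0(C_i)$ to \eqref{triv}. For $l\ne i$ the composite $\varphi_{i*}\varphi_l^*$ is a homomorphism between non-isogenous elliptic curves, so it is zero. The composite $\varphi_{i*}\varphi_i^*$ is multiplication by $d_i$. Therefore $\alpha_i^{d_i}$ is trivial, and $N$ divides $d_i$. This proves the claim.

\medskip
Since $\alpha$ is torsion, $X_0$ and $X_\infty$ have the same numerical class $\xi$. These two divisors are disjoint. Hence $\xi$ is nef, and every intersection number containing the factor $\xi^2$ is zero. Thus the class $D=H+(n-1)\xi$ is nef on the $(p+1)$-dimensional variety $X$. As $(H^{p+1})=0$, we obtain
\begin{equation}\label{volume}
(D^{p+1})=(p+1)(n-1)(H^p\cdot\xi)=(p+1)!\,(n-1)<N.
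\end{equation}
For an irreducible closed subvariety $Z\subset X$ put $\deg Z=(D^{\dim Z}\cdot Z)$. This is non-negative by Kleiman's theorem on nef divisors \cite[Section 1.4]{La}.

\begin{named}{Claim 2}
Let $D_1,\ldots,D_p$ be effective divisors on $X$ of numerical class $D$. Then every irreducible component $Z$ of $D_1\cap\cdots\cap D_p$ satisfies $\deg Z<N$.
\end{named}

\textit{Proof of Claim 2.} This is the usual B\'ezout argument. Put $Z_0=X$. For $1\le i\le p$ let $Z_i$ be an irreducible component of $Z_{i-1}\cap D_i$ containing $Z$. Then $Z_p=Z$. If $Z_{i-1}\subset D_i$, then $Z_i=Z_{i-1}$. If not, then $Z_i$ occurs in the effective cycle $D_i\cdot Z_{i-1}$, whose degree is $\deg Z_{i-1}$. In either case $\deg Z_i\le\deg Z_{i-1}$. So $\deg Z\le(D^{p+1})$, and \eqref{volume} proves the claim.

\medskip
Now let $(c_1,\ldots,c_n)\ne0$, and let $\mu$ be the least index with $c_\mu\neq0$. For $1\le i\le p$ put
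\[
g_i=\sum_{\nu=\mu}^{n}c_\nu\,\sigma_{i,\nu}\,t^{\nu-\mu}.
\]
This is a section on $X$ of $\pi^*(L_i\otimes\alpha^\mu)\otimes\cO_X((n-1)X_\infty)$. Its restriction to $X_0$ is $c_\mu\sigma_{i,\mu}\ne0$. So its zero locus $D_i$ is an effective divisor of class $D$. Let $B=D_1\cap\cdots\cap D_p$. Then $B\cap Y$ is the zero locus of $\sum c_\nu s_\nu$, and $B\cap X_0$ is finite by \eqref{finite}.

Suppose that $B\cap Y$ contains an irreducible closed curve $\Gamma$. Let $Z$ be an irreducible component of $B$ containing $\Gamma$. If $Z$ met the Cartier divisor $X_0$, then the finiteness of $Z\cap X_0$ would give $\dim Z\le1$, and so $Z=\Gamma$. But $\Gamma$ does not meet $X_0$. Hence $Z\cap X_0=\emptyset$.

It follows that $t^{-N}$ is a regular function on the projective variety $Z$. So it is constant on $Z$, and its value on $\Gamma$ is $1$. Thus $Z\subset Y$. Since $\xi$ is numerically trivial on $Z$, Claim 1 gives
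\[
\deg Z=(H^{\dim Z}\cdot Z)\ge N.
\]
This contradicts Claim 2, and (b) is proved.
\end{proof}

\subsection*{}
\textbf{2.3} To pass from sections to syzygies we use a standard construction (see \cite[Chapter 7]{Ei}). Let $x_1^*,\ldots,x_n^*$ be the basis of $V^*$ dual to $x_1,\ldots,x_n$. Let $G=G^0\oplus\cdots\oplus G^p$ be a finite dimensional module over $\bigwedge V^*$ with $V^*G^j\subset G^{j+1}$, where $G^{p+1}=0$. It determines a complex
\[
F_\bullet(G):\ 0\to G^0\otimes S(-p)\to G^1\otimes S(-p+1)\to\cdots\to G^p\otimes S\to0
\]
with differential $\sum x_\nu^*\otimes x_\nu$. We place $G^p\otimes S$ in homological degree $0$.

\begin{lemma*}
Let $K$ be algebraically closed and let $n=p+k$ with $k,p\ge1$. Suppose that $G^0\ne0$ and that, for every non-zero $a\in V^*$, the sequence
\[
0\to G^0\stackrel{a}{\to}G^1\stackrel{a}{\to}\cdots\stackrel{a}{\to}G^p
\]
is exact. Then $F_\bullet(G)$ is the minimal free resolution of a $k$-th syzygy, which is locally free away from $\m$.
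\end{lemma*}

\begin{proof}
Put $F_\bullet=F_\bullet(G)$ and $M=H_0(F_\bullet)$. For $a\ne0$ the complex $F_\bullet\otimes S/\m_a$ has homology only in degree $0$. Hence $(F_\bullet)_{\m_a}$ is the direct sum of a split exact complex and a free module in degree $0$. Every prime $P\ne\m$ lies in some $\m_a$ with $a\ne0$. So $M_P$ is free for all such $P$, and $H_i(F_\bullet)$ is supported at $\m$ for $i>0$.

The length $p$ of $F_\bullet$ is at most $\depth S_\m$. By the acyclicity lemma of Peskine and Szpiro \cite{PS}, $H_i(F_\bullet)=0$ for $i>0$. The differentials have linear entries, so $F_\bullet$ is a minimal resolution. Thus $M$ has projective dimension $p$, and $\depth M_\m=n-p=k$. Therefore \eqref{serre} holds.
\end{proof}

We can now prove our main result.

\begin{theorem*}
Let $K$ be algebraically closed, let $k,p\ge1$ and let $n=p+k$. Let $N>(p+1)!\,(n-1)$ be an integer which is invertible in $K$. Then there is a $k$-th syzygy $M$ over $K[x_1,\ldots,x_n]$ which has a linear resolution of length $p$ with Betti numbers
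\[
\beta_i(M)=N\binom{p}{i}(p-i+1)^p,\qquad 0\le i\le p.
\]
\end{theorem*}

\begin{proof}
Take $Y,\cL,\cE$ and $s_1,\ldots,s_n$ from Proposition 2.2. Put
\[
G^j=H^0\big(Y,\cL\otimes\textstyle\bigwedge^j\cE\big),
\]
and let $x_\nu^*$ act by exterior multiplication with $s_\nu$. This makes $G$ a module over $\bigwedge V^*$.

A non-zero element $a=\sum c_\nu x_\nu^*$ acts through the section $s=\sum c_\nu s_\nu$. The zero locus of $s$ is finite by (b). Since $Y$ is smooth of dimension $p=\rank\cE$, the components of $s$ form a regular sequence at each zero. Hence the Koszul complex
\[
0\to\cL\stackrel{s}{\to}\cL\otimes\cE\stackrel{s}{\to}\cdots\stackrel{s}{\to}\cL\otimes\textstyle\bigwedge^p\cE
\]
is exact. Its terms have no higher cohomology by (a). By induction from the left, the images of its differentials have no higher cohomology either. So the sequence stays exact when we take global sections.

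The lemma now applies to $G$. The resulting module has $\beta_i(M)=\dim_KG^{p-i}$, and this dimension is given by (a).
\end{proof}

\begin{corollary}
Let $K$ be algebraically closed, let $k,p\ge1$ and let $0\le i\le p$. Denote by $b(k,p,i)$ the minimum of $\lin_i(M)$, where $M$ runs through the $k$-th syzygies, over polynomial rings over $K$, whose linear strand has length $p$. Then
\[
\binom pi+k\binom p{i+1}\ \le\ b(k,p,i)\ \le\ (p+1)!\,\binom pi(p-i+1)^p\,(p+k).
\]
In particular, $b(k,p,i)\ge\binom{p+k}{i+k}$ for all $k$ if and only if $i\ge p-1$.
\end{corollary}

\begin{proof}
The lower bound is Theorem 2.1. One of the integers $(p+1)!\,(n-1)+1$ and $(p+1)!\,(n-1)+2$ is invertible in $K$, and both are at most $(p+1)!\,n$. Taking it for $N$ gives the upper bound. For $i\ge p-1$ the lower bound equals $\binom{p+k}{i+k}$. For $i\le p-2$ this binomial coefficient is a polynomial in $k$ of degree $p-i\ge2$, so it exceeds the upper bound for large $k$.
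\end{proof}

\begin{remark}
For $p=3$ the theorem gives linear resolutions
\[
0\to S(-3)^{N}\to S(-2)^{24N}\to S(-1)^{81N}\to S^{64N}\to M\to0
\]
of $k$-th syzygies with $N\le24(k+3)$, whereas \eqref{conj} asks for $\binom{k+3}{3}$ generators and $\binom{k+3}{2}$ relations. By R\"omer's theorem, for large $k$ no $\mathbb Z^n$-graded $k$-th syzygy has such a resolution. We do not assert that $M$ is a syzygy of a module of finite length, and we draw no conclusion about the Buchsbaum--Eisenbud--Horrocks conjecture.
\end{remark}

\section*{Section 3}

\subsection*{}
\textbf{3.1} We now determine all pairs $(k,p)$ for which the conjecture is true.

\begin{theorem*}
Let $K$ be any field and let $k,p\ge0$. The following statements are equivalent:
\begin{enumerate}
\item[(1)] The inequalities \eqref{conj} hold for every $k$-th syzygy, over a polynomial ring over $K$, whose linear strand has length $p$.
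\item[(2)] $k\le1$ or $p\le1$.
\end{enumerate}
\end{theorem*}

\begin{proof}
$(2)\Rightarrow(1)$. In these cases the bound of Theorem 2.1 coincides with \eqref{conj}.

$(1)\Rightarrow(2)$. Let $k,p\ge2$ and $n=p+k$. We construct a module which violates \eqref{conj}. Let $Z$ be the image of the Koszul differential $\bigwedge^kV\otimes S\to\bigwedge^{k-1}V\otimes S(1)$. Its minimal free resolution has the terms $\bigwedge^{k+i}V\otimes S(-i)$, $0\le i\le p$. Away from $\m$ the Koszul complex is locally split exact. So $Z$ is locally free there, and its fibre at a point $a\ne0$ is the image of the contraction $a:\bigwedge^kV\to\bigwedge^{k-1}V$.

For a subspace $U\subset Z_0=\bigwedge^kV$, let $\Sigma_U$ be the closed set of points $a$, taken over the algebraic closure of $K$, for which contraction with $a$ is not injective on $U$.

\begin{named}{Claim}
If $\Sigma_U$ has codimension at least $k+1$, then $M=Z/SU$ is a $k$-th syzygy with a linear resolution of length $p$. Its Betti numbers are $\beta_0=\binom nk-\dim_KU$ and $\beta_i=\binom n{k+i}$ for $1\le i\le p$.
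\end{named}

\textit{Proof of the Claim.} The map $U\otimes S\to Z$ is injective at the generic point, hence injective. So we get the minimal resolution of $M$ from that of $Z$ on replacing $\bigwedge^kV$ by $(\bigwedge^kV)/U$. This gives the Betti numbers, and it gives $\depth M_\m=n-p=k$.

Let $P\ne\m$ be a prime. Then $0\to U\otimes S_P\to Z_P\to M_P\to0$ is a free resolution of $M_P$. If $\Ht P\le k$, it splits by the hypothesis on $\Sigma_U$, and $M_P$ is free. If $\Ht P\ge k+1$, then $\depth M_P\ge\Ht P-1\ge k$. So \eqref{serre} holds, and the claim is proved.

\medskip
Now let $U$ be spanned by
\[
u=x_1\wedge\cdots\wedge x_{k-2}\wedge(x_{k-1}\wedge x_k+x_{k+1}\wedge x_{k+2}).
\]
The contractions $x_1^*u,\ldots,x_{k+2}^*u$ are non-zero, and no two of them have a monomial in common. Hence $\Sigma_U$ is the linear space $x_1=\cdots=x_{k+2}=0$, of codimension $k+2$. By the claim, $Z/Su$ is a $k$-th syzygy whose linear strand has length $p$, and $\lin_0(Z/Su)=\binom{p+k}{k}-1$.
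\end{proof}

\begin{corollary}
Let $K$ be infinite and let $k,p\ge2$. Then there is a $k$-th syzygy with a linear resolution of length $p$ and with $\binom{p+k-1}{k}+k$ generators. For $p=2$ its Betti numbers are $2k+1$, $k+2$, $1$, so equality holds in Theorem 2.1 for every $i$.
\end{corollary}

\begin{proof}
Put $r=\binom{n-1}{k-1}-k$. For $a\neq0$, contraction with $a$ maps $\bigwedge^kV$ onto a space of dimension $r+k$. The $r\times(r+k)$ matrices of rank less than $r$ form a variety of codimension $k+1$. Hence the set of $(u_1,\ldots,u_r,a)$ for which $au_1,\ldots,au_r$ are dependent has codimension $k+1$ in $(\bigwedge^kV)^r\times(V^*\setminus\{0\})$. So if $U$ is spanned by $r$ general elements, then $\Sigma_U$ has codimension at least $k+1$. The claim applies, and $\binom nk-r=\binom{n-1}{k}+k$.
\end{proof}

For $k\le1$ equality holds in Theorem 2.1 for $\Syz^k(K)$ in $p+k$ variables. The smallest counterexample to the conjecture has $k=p=2$ and $n=4$. It is the reflexive module of rank $2$ with resolution
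\[
0\to S(-2)\to S(-1)^4\to S^5\to M\to0,
\]
whose sheaf is a twist of the null correlation bundle. The conjecture would require $6$ generators.

\subsection*{}
\textbf{3.2} The modules in 3.1 violate \eqref{conj} only for $i=0$. Our last proposition shows that in characteristic zero the other inequalities also fail long before Theorem 2.3 detects it.

\begin{proposition*}
Let $K$ be algebraically closed of characteristic zero. Let $k\ge p\ge2$ and assume that $n=p+k$ is even. Then there is a $k$-th syzygy $M$ with a linear resolution of length $p$ such that
\[
\beta_i(M)=\binom{p+k}{i+k}-\binom{p+k}{i+k+2},\qquad0\le i\le p.
\]
Thus \eqref{conj} fails for $M$ for every $i\le p-2$.
\end{proposition*}

\begin{proof}
Write $n=2g$ and $\Lambda=\bigwedge V^*$. Then $p\le g$. Let $\omega\in\Lambda^2$ be non-degenerate. By the hard Lefschetz theorem for an exterior algebra, $\omega:\Lambda^j\to\Lambda^{j+2}$ is injective for $j\le g-1$. Put $G^j=\Lambda^j/\omega\Lambda^{j-2}$ for $0\le j\le p$. Then $\dim_KG^j=\binom nj-\binom n{j-2}$.

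It remains to check the hypothesis of the lemma in 2.3. Let $0\ne a\in V^*$ and $j\le p-1$. Suppose $w\in\Lambda^j$ satisfies $aw=\omega v$ with $v\in\Lambda^{j-1}$. Then $\omega av=0$, and so $av=0$. Multiplication by $a$ is exact on $\Lambda$, so $v=av'$ for some $v'$. Now $a(w-\omega v')=0$, whence $w\in a\Lambda^{j-1}+\omega\Lambda^{j-2}$. This is exactness at $G^j$.
\end{proof}

\begin{remark}
The results above give the exact value of $b(k,p,i)$ when $k\le1$, when $p\le2$, and when $i\ge p-1$. In the remaining cases they give its order of growth in $k$ but not its value. The two constants in the corollary of 2.3 are far apart, and we do not know how the optimal constant depends on $p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e, La conjecture du facteur direct, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{127} (2018) 71--93.

\bibitem{Tr} E. Ballico, F. Catanese, C. Ciliberto (eds.), Trento examples, in: \emph{Classification of Irregular Varieties}, Lecture Notes in Math. \textbf{1515}, Springer, 1992, 134--139.

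\bibitem{Br} W. Bruns, ``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei Elementen erzeugten Ideals, \emph{J. Algebra} \textbf{39} (1976) 429--439.

\bibitem{BrH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge Stud. Adv. Math. \textbf{39}, Cambridge Univ. Press, 1993.

\bibitem{DHS} O. Debarre, K. Hulek, J. Spandaw, Very ample linear systems on abelian varieties, \emph{Math. Ann.} \textbf{300} (1994) 181--202.

\bibitem{De} M. Deuring, Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{14} (1941) 197--272.

\bibitem{D1} S. P. Dutta, The monomial conjecture and order ideals, \emph{J. Algebra} \textbf{383} (2013) 232--241.

\bibitem{D2} S. P. Dutta, The monomial conjecture and order ideals II, arXiv preprint, June 2015.

\bibitem{Ei} D. Eisenbud, \emph{The Geometry of Syzygies}, Grad. Texts in Math. \textbf{229}, Springer, 2005.

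\bibitem{EK} D. Eisenbud, J. Koh, Some linear syzygy conjectures, \emph{Adv. Math.} \textbf{90} (1991) 47--76.

\bibitem{ES} D. Eisenbud, F.-O. Schreyer, Betti numbers of graded modules and cohomology of vector bundles, \emph{J. Amer. Math. Soc.} \textbf{22} (2009) 859--888.

\bibitem{EG1} E. G. Evans, P. Griffith, The syzygy problem, \emph{Ann. of Math.} \textbf{114} (1981) 323--333.

\bibitem{EG2} E. G. Evans, P. Griffith, Order ideals, in: \emph{Commutative Algebra}, Math. Sci. Res. Inst. Publ. \textbf{15}, Springer, 1989, 213--225.

\bibitem{EG3} E. G. Evans, P. Griffith, \emph{Syzygies}, London Math. Soc. Lecture Note Ser. \textbf{106}, Cambridge Univ. Press, 1985.

\bibitem{Gr} M. Green, Koszul cohomology and the geometry of projective varieties, \emph{J. Differential Geom.} \textbf{19} (1984) 125--171.

\bibitem{He} J. Herzog, The linear strand of a graded free resolution, unpublished notes, 1998.

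\bibitem{IW} S. B. Iyengar, M. E. Walker, Examples of finite free complexes of small rank and small homology, \emph{Acta Math.} \textbf{221} (2018) 143--158.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Ergeb. Math. Grenzgeb. \textbf{48}, Springer, 2004.

\bibitem{PS} C. Peskine, L. Szpiro, Dimension projective finie et cohomologie locale, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{42} (1973) 47--119.

\bibitem{RW} V. Reiner, V. Welker, Linear syzygies of Stanley--Reisner ideals, \emph{Math. Scand.} \textbf{89} (2001) 117--132.

\bibitem{Ro} T. R\"omer, Bounds for Betti numbers, \emph{J. Algebra} \textbf{249} (2002) 20--37.

\bibitem{Ta} H. Tango, An example of indecomposable vector bundle of rank $n-1$ on $\mathbb P^n$, \emph{J. Math. Kyoto Univ.} \textbf{16} (1976) 137--141.

\bibitem{We} J. Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge Tracts in Math. \textbf{149}, Cambridge Univ. Press, 2003.

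\end{thebibliography}
\end{document}
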